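# Mirrors of hyperbolic Coxeter groups and visual metrics of minimal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For rank one lattices and for Fuchsian buildings, the Ahlfors regular conformal dimension of the boundary is realized by a visual metric. We study when this happens for hyperbolic Coxeter groups. If a visual metric realizes the conformal dimension $Q>1$, we prove that a mirror with connected sides has dimension exactly $Q-1$. It also contains a rectifiable curve if a second such mirror meets it at a right angle. This settles the question for all hyperbolic Coxeter groups whose nerve is a closed surface: such a metric exists if and only if the group acts geometrically on $\mathbb H^3$. In particular, none exists for the groups of this kind with Pontryagin sphere boundary. We also exclude such metrics for a class of reflection groups in $\mathbb H^{n+1}$, $n\ge3$. No upper bound on $Q$ is assumed.

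## 1. Introduction

We begin with a fact about Euclidean space. Let $s$ be the reflection of $\mathbb R^n$ in $\{x_n=0\}$. The function $x_n$ is $n$-harmonic, has a gradient of constant length, and changes sign exactly on the mirror of $s$. The other coordinates are invariant under $s$ and increase along lines in the mirror. Thus the mirror has codimension one and contains rectifiable curves. We will recover both properties on boundaries of Coxeter groups and use them as obstructions.

Let a hyperbolic group $G$ act geometrically on a proper geodesic space $X$ with base point $o$. A metric $d$ on $\partial G=\partial X$ is *visual* if $d(x,y)$ is comparable to $e^{-a(x|y)_o}$ for some $a>0$. Here $X$ and $a$ are arbitrary. Visual metrics are Ahlfors regular and quasisymmetric to each other. The conformal dimension $\dim_{AR}\partial G$ is the infimum of the dimensions of all Ahlfors regular metrics quasisymmetric to them. We call a visual metric *optimal* if its dimension equals $\dim_{AR}\partial G$.

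> Which hyperbolic groups have an optimal visual metric?

This is the equivariant form of the attainment problem discussed in [5, Section 6] and [19]. Uniform rank one lattices have such a metric, and so do uniform lattices of the Fuchsian buildings of Bourdon and Pajot [7]. Visual metrics of least dimension also enter the sharp bounds for Poincaré profiles in [16]. Bonk and Kleiner proved that attainment of a dimension $Q>1$ implies the Loewner property, and that it forces a group with 2-sphere boundary to be Kleinian [5].

For other boundaries much less is known. Some groups that fail to attain their conformal dimension are described in [5, Section 6]. Among self-similar sets, non-attainment was recently proved for powers of the Sierpiński carpet [1], and for the carpet itself by Chen, Jiao and Qiu [9] and by Wang, Wen and Zhou [24]. The last two proofs use planar duality, and there $Q<2$.

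Our main result answers the question for a class of groups with two-dimensional boundary.

**Theorem 1.1** (Theorem 9.2). *Let $W$ be a hyperbolic Coxeter group whose nerve is a closed connected surface $L$. Then $\partial W$ has an optimal visual metric if and only if $W$ acts geometrically on $\mathbb H^3$. In that case $L$ is the 2-sphere.*

Every closed surface occurs as such a nerve. For an orientable surface of positive genus and $W$ right-angled, the boundary is the Pontryagin sphere [13, 14]. For positive genus, the rigidity theorem in [4] excludes an optimal metric when $\dim_{AR}\partial W=2$. To our knowledge, the case $\dim_{AR}\partial W>2$ was open.

Theorem 1.1 comes from a general statement. The fixed set $\Lambda_s\subset\partial W$ of a reflection $s$ is called its *mirror*. Its complement consists of two *sides*, which $s$ exchanges.

**Theorem 1.2** (Theorems 6.4 and 8.3). *Let $W$ be an irreducible hyperbolic Coxeter group with an optimal visual metric of dimension $Q>1$. Let $s$ be a reflection whose mirror has connected sides.*

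1. *The mirror $\Lambda_s$ is Ahlfors $(Q-1)$-regular.*
2. *Suppose that a reflection $t\ne s$ commutes with $s$, that $\Lambda_t$ has connected sides, and that $\Lambda_s\cap\Lambda_t\neq\emptyset$. Then $\Lambda_s$ contains a nonconstant rectifiable curve. If $\Lambda_s$ is a circle, then $Q=2$.*

In Section 10 we apply part (1) to limit sets of reflection groups in real hyperbolic spaces of dimension at least four.

Several ideas in the proof come from earlier work. Comparison of a potential with its reflection is central in [9, 24]. Rescaling at a Lebesgue point of the energy is used in [8, 20]. The invariant energy is built by the method of Sullivan [21] and Tukia [23]. Reflections were used to produce connectivity of Coxeter boundaries by Bourdon and Kleiner [6]. The iteration in Section 7 is that of De Silva and Savin [12]. In place of planar duality, we use an extremal point of a harmonic function on one side of a mirror. At such a point the function can be compared with its reflection directly.

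Our results concern visual metrics only. They do not decide whether some other metric in the gauge attains the conformal dimension; see Section 11.

Section 2 fixes the framework. Sections 3 and 4 construct an invariant $Q$-energy and harmonic functions with nonvanishing gradient, which we call dipoles. Section 5 proves a $(1,1)$-Poincaré inequality and deduces a Harnack inequality for differences of dipoles. Sections 6–8 prove Theorem 1.2. Sections 9 and 10 contain the applications.

## 2. Framework

Let $W$ be a finitely generated, irreducible, non-elementary hyperbolic Coxeter group, and let $Z=\partial W$. Fix a visual metric $d$ with $\operatorname{diam}Z=1$ and dimension $Q$. Its Hausdorff measure $\mu$ is Ahlfors $Q$-regular and ergodic under $W$ [10]. We write $\lesssim$ and $\asymp$ for inequalities up to constants, and $f_E$ for the mean of $f$ on $E$.

**Definition 2.1.** Let $z\in Z$ and $0<r\le1$. An element $g\in W$ *magnifies* $(z,r)$ if

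$$d(gx,gy)\asymp\frac{r\,d(x,y)}{(r+d(x,z))(r+d(y,z))}\qquad(x,y\in Z).\tag{2.1}$$

We then put $|g'|(x)=r/(r+d(x,z))^2$.

The change of base point formula for Gromov products gives (2.1) when $g^{-1}o$ is near the point at distance $a^{-1}\log(1/r)$ from $o$ on a ray to $z$. So we may fix the constant in (2.1) such that every pair is magnified by some $g$, and every $g$ magnifies some pair. In particular, each $g$ is bi-Lipschitz. Near $x$ it scales distances by a factor comparable to $|g'|(x)$, and it scales $\mu$ by a factor comparable to $|g'|(x)^Q$.

The following facts are standard; see [6, Section 5] and [11].

**Lemma 2.2.** *Let $s$ be a reflection.*

1. *The set $Z\setminus\Lambda_s$ is the disjoint union of two nonempty open sets $A_s$ and $sA_s$, and $\overline{A_s}=A_s\cup\Lambda_s$.*
2. *The group $C_s$ of elements that commute with $s$ and preserve $A_s$ is quasiconvex, with limit set $\Lambda_s$. Every pair $(z,r)$ with $z\in\Lambda_s$ is magnified by an element of $C_s$, with a constant depending on $s$.*
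3. *A reflection $t\ne s$ that commutes with $s$ belongs to $C_s$.*
4. *Any two distinct points of $Z$ lie on opposite sides of some mirror.*

For (4), note that a geodesic line in the Cayley graph crosses infinitely many walls, each once. Walls are locally finite and uniformly quasiconvex, so only finitely many have an endpoint of the line in their limit set.

**Assumption 2.3.** In Sections 3–8 we assume that $Q=\dim_{AR}Z>1$.

By [5, Theorem 1.3], $Z$ is then $Q$-Loewner. By [15, 17], it is quasiconvex and linearly locally connected, and it supports a $(1,q)$-Poincaré inequality for some $q<Q$. Since $Z$ is connected, every mirror is nonempty. Being the limit set of an infinite quasiconvex subgroup, it has at least two points.

## 3. An invariant energy

Cheeger's theorem [8] provides a measurable cotangent bundle $T^*Z$ of bounded dimension, with differentials $df$ of Lipschitz and Sobolev functions. The norm of the differential of a Lipschitz function is its pointwise Lipschitz constant $\operatorname{Lip}f$. Bi-Lipschitz maps act on $T^*Z$.

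**Proposition 3.1.** *There is a measurable inner product on $T^*Z$ such that $|df|\asymp\operatorname{Lip}f$ almost everywhere and*

$$\int_{gE}|df|^Q\,d\mu=\int_E|d(f\circ g)|^Q\,d\mu$$

*for all $g\in W$, all Lipschitz $f$ and all Borel sets $E$.*

*Proof.* Choose a measurable field $b$ of quadratic forms comparable to the square of the norm. Let $J_g$ be the Jacobian of $g$, and put

$$(T_gb)_x(\omega)=J_g(x)^{2/Q}\,b_{gx}\big((g^{-1})^*\omega\big).$$

This defines a right action of $W$. By (2.1), $T_gb\asymp b$ uniformly in $g$.

The positive definite forms on a fiber form a Hadamard manifold, and each $T_g$ acts fiberwise by isometries. The circumcenter of the bounded set $\{(T_gb)_x:g\in W\}$ therefore defines an invariant measurable field comparable to $b$. Its invariance is the stated identity. ∎

A continuous function $u\in N^{1,Q}_{\rm loc}(U)$ is called *harmonic* in the open set $U$ if

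$$\int|du|^{Q-2}\langle du,d\varphi\rangle\,d\mu=0\tag{3.1}$$

for all Lipschitz $\varphi$ with compact support in $U$. Harmonicity is preserved by composition with elements of $W$ and by affine changes of the values.

**Lemma 3.2.** *There is $K>1$ such that the following hold for $u$ harmonic in $B(x,Kr)$.*

1. *If $u\ge0$, then $\sup_{B(x,r)}u\lesssim\inf_{B(x,r)}u$.*
2. $\operatorname{osc}_{B(x,r)}u\lesssim\big(\int_{B(x,Kr)}|du|^Qd\mu\big)^{1/Q}$.
3. $\big(\int_{B(x,r)}|du|^Qd\mu\big)^{1/Q}\lesssim\operatorname{osc}_{B(x,Kr)}u$.

*Moreover, a locally bounded sequence of harmonic functions has a subsequence that converges locally uniformly to a harmonic function, with differentials converging in $L^Q_{\rm loc}$.*

*Proof.* Harmonic functions are quasiminimizers. So (1)–(3) and local Hölder bounds follow from [18] and the Poincaré inequality. The Arzelà–Ascoli theorem gives a locally uniformly convergent subsequence $u_n$.

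Test the equations of $u_n$ and $u_m$ with $\varphi(u_n-u_m)$, where $\varphi$ is a cutoff, and subtract. The monotonicity of $\omega\mapsto|\omega|^{Q-2}\omega$ and (3) show that $du_n$ is Cauchy in $L^Q_{\rm loc}$. Hence (3.1) passes to the limit. ∎

## 4. Dipoles

**Definition 4.1.** A *dipole* with pole $\xi$ is a harmonic function $h$ on $Z\setminus\{\xi\}$ such that $d(x,\xi)^2|dh|(x)$ is essentially bounded above and away from zero. The essential supremum $m(h)$ of this quantity is the *strength* of $h$. The ratio of the essential supremum to the essential infimum is its *distortion*.

*Remark.* On the round sphere, linear functions in a stereographic chart are dipoles.

**Lemma 4.2.** *Let $h$ be a dipole with pole $\xi$. Then*

$$|h(x)-h(y)|\lesssim m(h)\frac{d(x,y)}{d(x,\xi)\,d(y,\xi)}.\tag{4.1}$$

*If $0<r\le d(x,\xi)/2$, then, with a constant depending on the distortion,*

$$\sup_{B(x,r)}h-h(x)\gtrsim m(h)\frac{r}{d(x,\xi)^2}.\tag{4.2}$$

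*The same holds for $-h$. In particular, $h$ has no local extremum.*

*Proof.* For a small $c>0$, the gradient bound and the Poincaré inequality give (4.1) when $d(x,y)\le c\,d(x,\xi)$.

Otherwise put $\rho=\min\{d(x,\xi),d(y,\xi)\}$. The right side of (4.1) is then at least a constant times $m(h)/\rho$. Join $x$ to $y$ by a continuum outside $B(\xi,\rho/C)$. Cover it by balls $B(x',c\,d(x',\xi))$, using boundedly many for each dyadic value of $d(x',\xi)$. Summing the oscillations gives $|h(x)-h(y)|\lesssim m(h)/\rho$.

For (4.2), let $M=\sup_{B(x,r)}h$. Lemma 3.2(1), applied to $M-h$, gives $\operatorname{osc}_{B(x,r/K)}h\lesssim M-h(x)$. Now use Lemma 3.2(3) and the lower bound for $|dh|$. ∎

**Lemma 4.3.**

1. *If $h$ is a dipole with pole $\xi$ and $g\in W$, then $h\circ g^{-1}$ is a dipole with pole $g\xi$. Its strength is comparable to $|g'|(\xi)m(h)$. Its distortion is at most a constant times that of $h$, uniformly in $g$.*
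2. *Let $h_n$ be dipoles with poles $\xi_n$, bounded distortions and strengths comparable to $1$. Suppose that $h_n(y_n)$ is bounded for some points with $d(y_n,\xi_n)\gtrsim1$. Then, along a subsequence, $\xi_n\to\xi$ and $h_n$ converges locally uniformly on $Z\setminus\{\xi\}$ to a dipole with pole $\xi$.*

*Proof.* Part (1) follows from $d(gx,g\xi)^2\asymp|g'|(x)|g'|(\xi)d(x,\xi)^2$. For (2), use (4.1) and Lemma 3.2. Both gradient bounds survive because the differentials converge strongly. ∎

**Proposition 4.4.** *Every point of $Z$ is the pole of a dipole.*

*Proof.* Let $u$ be the capacitary potential of two disjoint closed balls. It is harmonic outside them and has positive energy there. Choose a point $z$ outside the balls and $\beta>0$ such that the mean of $\big||du|-\beta\big|^Q$ on $B(z,r)$ tends to zero as $r\to0$.

Let $g_n$ magnify $(z,1/n)$. Fix $y$ with $d(y,z)\ge1/2$, put $\xi_n=g_ny$, and assume that $\xi_n\to\xi$. Set

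$$u_n=n\,(u-u(z))\circ g_n^{-1}.$$

Let $F\subset Z\setminus\{\xi\}$ be compact. By (2.1), $g_n^{-1}F\subset B(z,C_F/n)$ for large $n$. On this ball $|g_n'|(x)\asymp n\,d(g_nx,\xi_n)^2$, with a constant independent of $F$. Hence

$$d(\cdot,\xi_n)^2|du_n|\asymp|du|\circ g_n^{-1}\quad\text{on }F,$$

and the right side tends to $\beta$ in $L^Q(F)$. By Lemma 3.2(2), the $u_n$ are locally bounded. A subsequential limit is therefore a dipole with pole $\xi$.

Every $W$-orbit in $Z$ is dense. Lemma 4.3, applied to normalized translates, gives dipoles with all other poles. ∎

## 5. Poincaré inequality and differences of dipoles

The difference of two dipoles solves a linear equation. To control it we need a Poincaré inequality with exponent less than two, which the Loewner property does not supply when $Q>2$. We obtain one from the reflections.

**Lemma 5.1.** *For each $g\in W$ there is $C_g$ such that*

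$$\int|f-f\circ g|\,d\mu\le C_g\int\operatorname{Lip}f\,d\mu$$

*for all Lipschitz $f$.*

*Proof.* Since reflections generate $W$ and are bi-Lipschitz, we may assume that $g=s$ is a reflection. Let $F=|f-f\circ s|$ on $A_s$ and $F=0$ elsewhere. As $f=f\circ s$ on $\Lambda_s$ and $Z$ is quasiconvex, $F$ is Lipschitz.

Take a dipole $h$ with pole in $sA_s$. On $\overline{A_s}$ it is bounded and $|dh|\asymp1$. Testing (3.1) with $Fh$ gives

$$\int F|dh|^Q\,d\mu=-\int h\,|dh|^{Q-2}\langle dh,dF\rangle\,d\mu\lesssim\int\operatorname{Lip}f\,d\mu .$$

The integral over $sA_s$ is comparable to the one over $A_s$. ∎

For $E\subset Z$ and $\rho>0$ put

$$\omega_E(f,\rho)=\rho^{-Q}\iint_{x,y\in E,\ d(x,y)\le\rho}|f(x)-f(y)|\,d\mu(x)\,d\mu(y).$$

**Lemma 5.2.** *For every $\eta>0$ there is $C_\eta$ such that, for all Lipschitz $f$,*

$$\int|f-f_Z|\,d\mu\le C_\eta\int\operatorname{Lip}f\,d\mu+\eta\sum_{j\ge0}2^{j/2}\omega_Z(f,2^{-j}).$$

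*Proof.* Otherwise there are $f_n$ with mean zero and $\|f_n\|_1=1$, such that $\int\operatorname{Lip}f_n\,d\mu\to0$ and $\omega_Z(f_n,2^{-j})\le2^{-j/2}/\eta$ for all $j$.

Partition $Z$ into finitely many sets of diameter at most $2^{-j}$ and measure comparable to $2^{-jQ}$. Averaging on these sets changes $f_n$ by $O(2^{-j/2})$ in $L^1$. Hence a subsequence converges in $L^1$. The limit is $W$-invariant by Lemma 5.1, so it is constant by ergodicity. This is impossible for a function with mean zero and norm one. ∎

**Theorem 5.3.** *The space $(Z,d,\mu)$ supports a $(1,1)$-Poincaré inequality.*

*Proof.* **Step 1.** There are $r_0,L>0$ and a finite family $\mathcal A$ of closed sides of mirrors with the following property. For $z\in Z$ and $r\le r_0$ there are $g\in W$ and $A\in\mathcal A$ such that $H=g^{-1}A$ satisfies

$$B(z,2r)\subset H\subset B(z,Lr),\qquad d(gx,gy)\asymp d(x,y)/r\quad\text{on }B(z,Lr).$$

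To see this, let $g$ magnify $(z,r/\varepsilon)$, and choose $z'$ with $d(z,z')\ge1/2$. Then $d(gz,gz')\ge c_0$ for a constant $c_0$ independent of $\varepsilon$.

By Lemma 2.2(4) and compactness, there are a finite family $\mathcal A$ and $\varepsilon_0>0$ such that, whenever $d(p,p')\ge c_0$, some $A\in\mathcal A$ contains $B(p,\varepsilon_0)$ and misses $B(p',\varepsilon_0)$. By (2.1), $g$ maps $B(z,2r)$ into $B(gz,C\varepsilon)$. It maps the complement of $B(z,Lr)$ into $B(gz',C/(\varepsilon L))$. Choose $\varepsilon$ small, then $L$ large, and put $r_0=\varepsilon$.

**Step 2.** Let $\phi:Z\to A$ be the folding map, which is the identity on $A$ and the reflection on the other side. It is Lipschitz by quasiconvexity, and $\phi_*\mu\lesssim\mu$. Apply Lemma 5.2 to $f\circ g^{-1}\circ\phi$ and rescale. With $C$ independent of $\eta$, we obtain

$$\int_H|f-f_H|\,d\mu\le C'_\eta\,r\int_H\operatorname{Lip}f\,d\mu+C\eta\sum_{j\ge0}2^{j/2}\omega_H(f,C2^{-j}r).\tag{5.1}$$

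Put $N=\sup_{\rho>0}\omega_Z(f,\rho)/\rho$, which is finite because $f$ is Lipschitz. Sum (5.1) over the points $z$ of a maximal $r$-separated set. The sets $H$ have bounded overlap, so

$$\omega_Z(f,r)/r\le C''_\eta\int\operatorname{Lip}f\,d\mu+C'\eta N\qquad(r\le r_0).$$

For $r>r_0$ the same bound follows from Lemma 5.2. Taking $\eta$ small gives $N\lesssim\int\operatorname{Lip}f\,d\mu$. In particular,

$$\int|f-f_Z|\,d\mu\lesssim\int\operatorname{Lip}f\,d\mu .$$

This covers balls of radius greater than $r_0$. Applied to $f\circ g^{-1}\circ\phi$, it gives $\int_H|f-f_H|\,d\mu\lesssim r\int_H\operatorname{Lip}f\,d\mu$, which covers the remaining balls. ∎

Let $u,v$ be dipoles with the same pole $\xi$, and let $w=u-v$. Subtracting their equations gives

$$\int\langle M\,dw,d\varphi\rangle\,d\mu=0.\tag{5.2}$$

Here $M$ is the average of the derivative of $\omega\mapsto|\omega|^{Q-2}\omega$ along the segment from $dv$ to $du$. It is symmetric, with eigenvalues comparable to $(|du|+|dv|)^{Q-2}$.

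Thus (5.2) is uniformly elliptic on each ball $B(x,r)$ with $r\le d(x,\xi)/2$. The ellipticity ratio depends only on the two distortions. By Theorem 5.3, the De Giorgi–Moser theory applies with exponent two [18], [3, Chapter 8]. After enlarging $K$, its Harnack and weak Harnack inequalities give the following.

**Corollary 5.4.** *Let $r\le d(x,\xi)/2$.*

1. *A nonnegative solution of (5.2) in $B(x,r)$ has comparable values on $B(x,r/K)$. Hence a nonnegative solution in a connected open subset of $Z\setminus\{\xi\}$ is positive or identically zero.*
2. *Let $\psi\ge0$ be a Lipschitz subsolution in $B(x,r)$ that vanishes on a subset of $B(x,r/K)$ of measure at least $\gamma r^Q$. Then $\psi(x)\le(1-\theta)\sup_{B(x,r)}\psi$, where $\theta>0$ depends only on $\gamma$ and the distortions.*

## 6. Flat dipoles and the dimension of a mirror

In Sections 6–8 we fix a reflection $s$ whose mirror has connected sides. We write $\Lambda=\Lambda_s$, $A=A_s$ and $\delta(x)=d(x,\Lambda)$. Constants may depend on $s$ and on distortions.

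**Lemma 6.1.** *Let $h$ be a dipole with pole $\xi\in\Lambda$, and let $x\in A$. Then*

$$h\ge0\text{ on }A\quad\Longrightarrow\quad h(x)\gtrsim m(h)\,\delta(x)/d(x,\xi)^2,\tag{6.1}$$

$$h\le0\text{ on }\Lambda\setminus\{\xi\}\quad\Longrightarrow\quad h(x)\lesssim m(h)\,\delta(x)/d(x,\xi)^2.\tag{6.2}$$

*Proof.* By quasiconvexity, $B(x,\delta(x)/C)\subset A$. So (4.2) for $-h$ gives (6.1).

For (6.2), apply (4.1) to $x$ and a point $z\in\Lambda$. If $\delta(x)\le d(x,\xi)/2$, take $z$ nearest to $x$. Otherwise take $z$ with $d(z,\xi)\ge\frac12\operatorname{diam}\Lambda$. ∎

The next lemma is the key step. It uses $C_s$ to move a nearly extremal point of a ratio away from the mirror.

**Lemma 6.2.** *Let $u,v$ be dipoles with a common pole $\xi\in\Lambda$. Suppose that $u\ge0$ on $A$, that $v\le0$ on $\Lambda\setminus\{\xi\}$, and that $v>0$ somewhere in $A$. Then there are $g_n\in C_s$ and $c_n>0$ such that $c_nu\circ g_n^{-1}$ and $c_nv\circ g_n^{-1}$ converge to dipoles $u_*,v_*$ with a common pole $\xi_*\in\Lambda$, and*

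$$v_*=\lambda u_*>0\ \text{ on }A,\qquad u_*=v_*=0\ \text{ on }\Lambda\setminus\{\xi_*\}$$

*for some $\lambda>0$.*

*Proof.* By Lemma 6.1, $\lambda=\sup_Av/u$ is finite and positive. Choose $x_n\in A$ with $v(x_n)/u(x_n)\to\lambda$. Let $z_n\in\Lambda$ be nearest to $x_n$, and let $g_n\in C_s$ magnify $(z_n,\delta(x_n))$.

For $y\in\Lambda$ we have $d(x_n,y)\gtrsim\delta(x_n)+d(y,z_n)$. So (2.1) shows that $y_n=g_nx_n$ satisfies $\delta(y_n)\gtrsim1$.

Choose $c_n$ so that $u_n=c_nu\circ g_n^{-1}$ has strength one. Then $v_n=c_nv\circ g_n^{-1}$ has strength comparable to one. For large $n$, (6.2) gives

$$0<\tfrac12\lambda u_n(y_n)\le v_n(y_n)\lesssim1.$$

By Lemma 4.3 we may pass to limits $u_*,v_*$, with $y_n\to y_*\in A$.

We have $\lambda u_*-v_*\ge0$ on $A$, with equality at $y_*$. Since $A$ is connected, Corollary 5.4(1) gives $v_*=\lambda u_*$ on $A$. By (6.1), these functions are positive there. On $\Lambda\setminus\{\xi_*\}$, continuity gives $0\le\lambda u_*=v_*\le0$. ∎

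**Definition 6.3.** A dipole with pole $\xi\in\Lambda$ is *flat for $s$* if it is positive on $A$, negative on $sA$, and zero on $\Lambda\setminus\{\xi\}$.

**Theorem 6.4.** *The mirror $\Lambda$ is Ahlfors $(Q-1)$-regular, and each of its points is the pole of a flat dipole.*

*Proof.* **Step 1: a one-sided dipole.** Take a dipole $h$ with pole $\xi\in sA$. It attains its minimum over the compact set $\overline A$ at some point $z$. By (4.2), $z\in\Lambda$.

Let $g_n\in C_s$ magnify $(z,1/n)$, and put $h_n=n(h-h(z))\circ g_n^{-1}$. These dipoles have strengths comparable to one, are nonnegative on $A$, and vanish at $g_nz$. Also $d(g_nz,g_n\xi)\gtrsim1$. For a fixed $z'\in\Lambda\setminus\{z\}$ we have $d(g_n\xi,g_nz')\to0$, so the poles approach $\Lambda$.

A subsequential limit $u$ is thus a dipole with pole on $\Lambda$. It is nonnegative on $A$ and vanishes at a point of $\Lambda$. By (4.2) it is negative somewhere, necessarily in $sA$.

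**Step 2: a flat dipole.** Apply Lemma 6.2 to $u$ and $v=-u\circ s$. Elements of $C_s$ commute with $s$, so $v_*=-u_*\circ s$. Hence $u_*$ is flat.

**Step 3: the dimension.** Since $du_*=0$ almost everywhere on a level set, $\mu(\Lambda)=0$. Fix a small ball $B$ centered on $\Lambda$, with $2B$ away from the pole. On $2B\cap A$ we have $u_*\asymp\delta$ and $|du_*|\asymp1$.

Let $0\le\varphi\le1$ be Lipschitz, equal to one on $B$ and supported in $2B$. Test (3.1) with $\varphi\min(u_*^+/\tau,1)$. This gives

$$\frac1\tau\int_{\{0<u_*<\tau\}}\varphi\,|du_*|^Q\,d\mu\le\int|du_*|^{Q-1}|d\varphi|\,d\mu\lesssim1.$$

Using $s$ for the other side, we see that the $\tau$-neighborhood of a relatively open piece of $\Lambda$ has measure $O(\tau)$. This piece has upper Minkowski dimension at most $Q-1$.

Next apply Theorem 5.3 to the function equal to $\min(\delta/\tau,1)$ on $A$ and to zero elsewhere. We obtain $\mu(\{\delta\le\tau\})\gtrsim\tau$ for small $\tau$. So $\Lambda$ has lower Minkowski dimension at least $Q-1>0$.

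It follows that $C_s$ is non-elementary. By [10], its limit set $\Lambda$ is Ahlfors regular, and the two bounds show that the exponent is $Q-1$.

**Step 4: all poles.** The orbits of $C_s$ in $\Lambda$ are dense. Translates of $u_*$ with strength one converge along subsequences, by (6.2) and Lemma 4.3. Their limits are flat by (6.1), applied on each side. ∎

## 7. Uniqueness of flat dipoles

**Lemma 7.1.** *For every $\kappa\ge1$ and $c_0\in(0,1)$ there is $\tau>0$ with the following property. Let $u,v$ be flat dipoles with common pole $\xi$ and distortions at most $\kappa$. Suppose that $m(u)=1$, that $v\le u$ on $A$, and that $u(x_0)-v(x_0)\ge c_0$ for some $x_0\in A$ with $\delta(x_0)\ge c_0$. Then*

$$v\le(1-\tau)u\quad\text{on }A\setminus B(\xi,c_0).$$

*Proof.* Put $r_0=c_0/4$, and let $\varepsilon\in(0,1/2]$ be a constant to be chosen. The set $\{y\in A:\delta(y)\ge\varepsilon r_0\}$ is a compact subset of the connected open set $A$. By Corollary 5.4(1),

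$$u-v\ge c(\varepsilon)>0\quad\text{on this set},\tag{7.1}$$

uniformly in $u$, $v$ and $\xi$. Since $u\lesssim1$ there, it suffices to treat $x\in A\setminus B(\xi,c_0)$ with $\delta(x)<r_0$.

Let $z\in\Lambda$ be nearest to $x$. Put $r_j=2^{-j}r_0$, $B_j=B(z,r_j)$ and $w=(1-\tau)u-v$. Define

$$I_j=\{y\in A\cap B_j:\delta(y)\ge\varepsilon r_j\},\qquad P_j=\inf_{I_j}w,\qquad N_j=\sup_{A\cap B_j}w^-.$$

The ball $B_0$ is at distance at least $2r_0$ from $\xi$. Hence $u\asymp\delta$ on $A\cap B_0$.

**Claim 1.** There is $a\in(0,1)$, independent of $j$ and of small $\varepsilon$, such that $P_{j+1}+N_j\ge a(P_j+N_j)$.

Let $y\in I_{j+1}\setminus I_j$, so that $\varepsilon r_j/2\le\delta(y)<\varepsilon r_j$. By (4.2), there is a point $y'$ within a small fixed fraction of $\delta(y)$ from $y$ such that $u(y')\ge(1+c)u(y)$. Repeat this step. Since $u\asymp\delta$, after a bounded number of steps we reach a point with $\delta\ge\varepsilon r_j$.

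All steps have length $O(\varepsilon r_j)$. For small $\varepsilon$, they and the balls needed for the Harnack inequality lie in $A\cap B_j$. Apply Corollary 5.4(1) along this chain to the nonnegative solution $w+N_j$. This proves the claim.

**Claim 2.** If $P_j\ge0$, then $N_{j+1}\le(1-\theta)^{\lfloor1/(4K\varepsilon)\rfloor}N_j$, with $\theta>0$ independent of $j$ and $\varepsilon$.

Let $\psi=w^-$ on $A$ and $\psi=0$ elsewhere. Because $w=0$ on $\Lambda$, this is a Lipschitz subsolution of the equation for $w$. Indeed, test that equation with $\varphi\min(\psi/\eta,1)$, where $\varphi\ge0$, and let $\eta\to0$.

If $y\in B_j$ and $\psi(y)>0$, then $\delta(y)<\varepsilon r_j$. As $s$ is bi-Lipschitz and fixes $\Lambda$, a definite fraction of $B(y,2\varepsilon r_j)$ lies outside $A$. Corollary 5.4(2) gives

$$\psi(y)\le(1-\theta)\sup_{B(y,2K\varepsilon r_j)}\psi$$

whenever this ball lies in $B_j$. Iterating from $B_{j+1}$ proves the claim.

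Fix $\varepsilon$ so small that the factor in Claim 2 is at most $a/2$. If $aP_j\ge2N_j$, the claims give

$$P_{j+1}\ge aP_j-N_j\ge N_j\ge(2/a)N_{j+1}.$$

By (7.1), $P_0\ge c(\varepsilon)-C\tau$, while $N_0\le C\tau$. So the induction starts if $\tau$ is small, and $w\ge0$ on every $I_j$. Finally, $x\in I_j$ when $r_{j+1}\le\delta(x)<r_j$. ∎

**Proposition 7.2.** *Two flat dipoles with the same pole are proportional on each side of the mirror.*

*Proof.* Let $u,v$ be flat with pole $\xi$. By symmetry it suffices to consider $A$. By Lemma 6.1, $v/u$ is bounded above and away from zero there. Suppose it is not constant.

Let $g_n\in C_s$ magnify $(\xi,1/n)$, and fix $x_0\in A$. Along a subsequence, the numbers $(v/u)(g_n^{-1}x_0)$ stay away from the supremum of $v/u$ or from its infimum. After exchanging $u$ and $v$ if necessary, and rescaling, we may assume that

$$\sup_Av/u=1,\qquad (v/u)(g_n^{-1}x_0)\le1-c.$$

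Choose $c_n$ so that $c_nu\circ g_n^{-1}$ has strength one. By (6.1), Lemma 7.1 applies to $c_nu\circ g_n^{-1}$ and $c_nv\circ g_n^{-1}$, for any sufficiently small $c_0$ independent of $n$.

By (2.1), $\liminf_nd(g_nx,g_n\xi)\ge c_1$ for every $x\in A$, with $c_1>0$ independent of $x$. Taking $c_0<c_1$, we obtain $v(x)\le(1-\tau)u(x)$ for all $x\in A$. This contradicts $\sup_Av/u=1$. ∎

## 8. Even dipoles and curves in a mirror

A dipole $v$ with pole on $\Lambda$ is called *even* if $v\circ s=v$.

**Lemma 8.1.** *Let $t\ne s$ be a reflection that commutes with $s$. Suppose that $\Lambda_t$ has connected sides and meets $\Lambda$. Then an even dipole exists.*

*Proof.* Choose $\xi\in\Lambda\cap\Lambda_t$. By Theorem 6.4 for $t$, there is a dipole $v$ with pole $\xi$ that is flat for $t$. The reflection $s$ fixes $\xi$ and preserves both sides of $\Lambda_t$. So $v\circ s$ is also flat for $t$, with pole $\xi$.

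By Proposition 7.2, $v\circ s$ is a positive multiple of $v$ on each side of $\Lambda_t$. Both multiples equal one because $s^2=1$. ∎

**Lemma 8.2.** *An even dipole with pole $\xi$ is unbounded above on $\Lambda\setminus\{\xi\}$.*

*Proof.* Suppose that $v$ is even and that its supremum on $\Lambda\setminus\{\xi\}$ is finite. We may assume that it is zero. Apply (4.2), with $r=d(z,\xi)/2$, at a point $z\in\Lambda$ where $v$ is close to zero. It shows that $v$ is positive somewhere. By evenness, $v$ is positive somewhere in $A$.

Let $u$ be a flat dipole with pole $\xi$, and apply Lemma 6.2. The limit $v_*$ is even, positive on $A$, and zero on the mirror. So it has a minimum, contrary to (4.2). ∎

**Theorem 8.3.** *Under the hypotheses of Lemma 8.1, $\Lambda$ contains a nonconstant rectifiable curve. If $\Lambda$ is a circle, then $Q=2$.*

*Proof.* Let $v$ be an even dipole with pole $\xi$. Fix $z_0\in\Lambda\setminus\{\xi\}$ and put $\rho=d(z_0,\xi)/2$. We claim that there is $c>0$ such that

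$$\max_{\Lambda\cap\overline B(z,r)}v\ge v(z)+cr\qquad\text{for }z\in\Lambda\cap B(z_0,\rho),\ 0<r<c.\tag{8.1}$$

If not, there are points $z_n\in\Lambda\cap B(z_0,\rho)$ and radii $r_n\to0$ with $v\le v(z_n)+r_n/n$ on $\Lambda\cap\overline B(z_n,r_n)$. Let $g_n\in C_s$ magnify $(z_n,r_n/n)$, and put

$$v_n=\frac n{r_n}\,(v-v(z_n))\circ g_n^{-1}.$$

These are even dipoles with strengths comparable to one. They vanish at $g_nz_n$, and $d(g_nz_n,g_n\xi)\gtrsim1$. By (2.1), $v_n\le1$ on $\Lambda\setminus B(g_n\xi,C/n)$. A subsequential limit contradicts Lemma 8.2. This proves (8.1).

Starting at $z_0$, apply (8.1) successively $\lfloor\rho/(2r)\rfloor$ times. We obtain a chain in $\Lambda\cap\overline B(z_0,\rho/2)$ with steps at most $r$. For small $r$, the function $v$ increases by at least $c\rho/4$ along it. As $r\to0$, a subsequence of these chains converges to a Lipschitz curve in $\Lambda$. The curve is nonconstant because $v$ is continuous.

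If $\Lambda$ is a circle, the image of the curve contains an open arc. That arc has Hausdorff dimension one. By Theorem 6.4 it also has dimension $Q-1$. ∎

## 9. Examples: surface nerves

Let $W$ be a hyperbolic Coxeter group whose nerve is a triangulation $L$ of a closed connected surface. Then $W$ is irreducible: a finite factor would make $L$ a cone, and two infinite factors would contradict hyperbolicity.

**Lemma 9.1.** *The boundary $Z$ has topological dimension at least two. Every mirror is a circle with connected sides. There are two distinct commuting reflections whose mirrors meet.*

*Proof.* Let $\Sigma$ be the Davis complex with its CAT(0) metric [11]. Its vertex links are copies of $L$, so the complement of the vertices is a connected 3-manifold. Walls are convex and contain no vertices. Each wall is therefore a contractible surface without boundary, on which $C_s$ acts geometrically. Thus $C_s$ is virtually a hyperbolic surface group, and $\Lambda_s$ is a circle.

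Every finite Coxeter group of rank three has two commuting generators. So a triangle of $L$ provides distinct commuting reflections $s,t$. Their common fixed set in $\Sigma$ is a closed convex 1-manifold without boundary, that is, a geodesic line. Its endpoints lie in $\Lambda_s\cap\Lambda_t$.

We now use Čech cohomology with coefficients in $\mathbb Z/2$. Let $Y$ be $\Sigma$ or a closed half of $\Sigma$ bounded by a wall. Since $Y\cup\partial Y$ is compact and contractible, $H^2(\partial Y)\cong H^3_c(Y)$; compare [2].

In the barycentric subdivision of $\Sigma$, every triangle lies in exactly two tetrahedra, and any two tetrahedra are joined by a gallery. Hence $H^3_c(\Sigma)=\mathbb Z/2$. In a half $Y$, each tetrahedron is joined to one with a free face, so $H^3_c(Y)=0$. Consequently,

$$H^2(Z)=\mathbb Z/2,\qquad H^2(\overline{A})=0\quad\text{for every side }A\text{ of a mirror}.$$

In particular, $\dim Z\ge2$.

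Every nonempty open set $U\subset Z$ contains a side $A'$ of some mirror. To find one, apply a high power of a suitable loxodromic element to a fixed side. As $H^2(Z\setminus A')=0$, the map $H^2_c(A')\to H^2(Z)$ is onto. It factors through $H^2_c(U)$, so $H^2_c(U)\ne0$.

The exact sequence

$$H^1(\Lambda_s)\to H^2_c(Z\setminus\Lambda_s)\to H^2(Z)$$

shows that the middle term has dimension at most two. So $Z\setminus\Lambda_s$ is not a disjoint union of three nonempty open sets, and both sides are connected. ∎

**Theorem 9.2.** *The boundary $Z$ has an optimal visual metric if and only if $W$ acts geometrically on $\mathbb H^3$. In that case $L$ is the 2-sphere.*

*Proof.* If $W$ acts geometrically on $\mathbb H^3$, the round metric is visual and has dimension two, so it is optimal. Also $W$ is then a virtual Poincaré duality group of dimension three. By Davis's characterization of such Coxeter groups [11, Chapter 10], $L$ is a homology sphere, hence a sphere.

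Conversely, let $d$ be optimal, of dimension $Q$. By Lemma 9.1, $Q\ge2$, so Assumption 2.3 holds. Lemma 9.1 and Theorem 8.3 give $Q=2$. Thus $Z$ is Ahlfors 2-regular and has topological dimension two.

By [4, Theorem 1.1], a uniformly quasi-Möbius action on a compact Ahlfors $n$-regular space of topological dimension $n$, which is cocompact on triples, is conjugate to a Möbius action on $S^n$. Hence $W$ acts geometrically on $\mathbb H^3$. ∎

**Example 9.3.** Every closed surface has a flag triangulation without empty squares [13]. The associated right-angled Coxeter group is hyperbolic. If the surface is not a sphere, every visual metric from every geometric action of this group has dimension strictly greater than the conformal dimension.

## 10. Examples: limit sets of reflection groups

**Theorem 10.1.** *Let $n\ge3$, and let $W$ be a convex cocompact group generated by reflections of $\mathbb H^{n+1}$. Suppose that its limit set $Z$ is the complement in $S^n$ of a nonempty family of open round balls with disjoint closures. Suppose also that $Z$ contains the fixed sphere of some reflection $s\in W$. Then $Z$ has no optimal visual metric.*

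*Proof.* A finite direct factor of $W$ would fix $Z$ pointwise, whereas $Z$ lies in no hypersphere. So $W$ is irreducible.

We may take $\Lambda_s$ to be an equator. No removed ball meets it. No closed removed ball touches it, since such a ball would also touch its reflection.

Join two points of $Z$ in one open hemisphere by a geodesic arc in that hemisphere. Replace each subarc inside a removed ball by an arc on the boundary of that ball. The diameters of the balls tend to zero, so the result is a path in $Z$ that avoids $\Lambda_s$. Thus the sides of $\Lambda_s$ are connected.

The spherical metric on $Z$ is visual and has dimension less than $n$ [22]. Hence $Q=\dim_{AR}Z$ satisfies $n-1\le Q<n$. For an optimal visual metric, Theorem 6.4 would give the topological $(n-1)$-sphere $\Lambda_s$ Hausdorff dimension $Q-1<n-1$. This is impossible. ∎

**Example 10.2.** Remove one facet of the right-angled 120-cell in $\mathbb H^4$, and let $W$ be generated by the reflections in the other facets. The removed balls in $S^3$ are bounded by the translates of the ideal sphere of the removed facet. A facet that is not adjacent to the removed one has a cocompact stabilizer in its hyperplane, so its ideal sphere lies in the limit set. Theorem 10.1 applies.

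## 11. Open problems

**1. Metrics that are not visual.** We do not know whether the boundaries in Sections 9 and 10 attain their conformal dimension by some other metric. For such a metric the group elements need not be bi-Lipschitz. Then (2.1) is unavailable, and so are the estimates behind Lemma 5.1 and the uniform ellipticity of (5.2).

**2. Higher-dimensional spheres.** Suppose that $\partial W$ is an $n$-sphere with $n\ge3$ and has an optimal visual metric. Must $W$ act geometrically on $\mathbb H^{n+1}$? Theorem 8.3 produces rectifiable curves in a mirror, but this determines the dimension of the mirror only when it is a circle. A family of such curves with positive $(Q-1)$-modulus would allow an induction on $n$.
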